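\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\title[The boundedness criterion on relative analytic spaces]{A short proof of the boundedness criterion for sheaves on relative analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toma's boundedness criterion for coherent sheaves on the fibres of a proper morphism of complex spaces. The degree forms are lifted to strictly positive forms on a desingularization. The exceptional term that results has a favourable sign, and one application of the Poincar\'e--Lelong formula gives the required volume bound.
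\end{abstract}
\maketitle

\section{Introduction}

Grothendieck's construction of the Hilbert scheme rests on a boundedness criterion \cite[Th\'eor\`eme 2.1]{Gro61}. Sheaves on the fibres of a projective morphism fit into a family of finite type exactly when they are quotients of the members of such a family and have finitely many Hilbert polynomials. Toma carried this over to complex geometry, first for K\"ahler manifolds \cite{Tom16} and then for proper morphisms $X\to S$ with degree functions coming from differential forms \cite[Theorem 5.5]{Tom21}. In his version the parameters range over compact sets, and upper bounds on the degrees take the place of the Hilbert polynomials. This note gives a simpler proof of the second result, which is Theorem \ref{th:main} below. The spaces may be singular and non-reduced, the morphism need not be flat or K\"ahler, and the degrees need not be locally constant in flat families.

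All the proofs encode a torsion free quotient by a cycle and apply Bishop's compactness theorem. For a saturated subsheaf $N$ of rank $k$ in a vector bundle $V$ on a manifold, one can use the divisor in $\P(\bigwedge^kV)$ defined by $\det N$; see Teleman \cite[Section 2.1]{Tel08}. The difficulty is that this situation is reached only after a modification, on which the degree forms degenerate. In \cite[Lemma 4.3]{Tom16} it is overcome with the Demailly--P\u aun theorem and a boundedness result for reflexive sheaves of rank one. In \cite{Tom21} the divisor is replaced by the graph of a meromorphic map, whose volume is estimated by local fibre integrals and inequalities of Hodge index type. Both papers also need the boundedness of kernels of arbitrary morphisms and of arbitrary extensions, obtained from relative $\mathrm{Hom}$ and $\mathrm{Ext}$ by noetherian induction.

We keep the divisor, and we compare degrees on the modification as in \cite{Tom16}. The simplification comes from three changes.
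\begin{enumerate}
\item Let $\omega_p$ be the degree forms, $E$ a divisor on the modification with $-E$ relatively ample, and $\theta$ a Chern form of $\cO(-E)$. The forms $\Omega_p=\omega_p+\eps\theta\wedge\Omega_{p-1}$ are strictly positive there. The term that $E$ adds to the volume has the right sign because $N$ is saturated, so it can be dropped.
\item The d\'evissage descends through subsheaves of the dominating sheaf. No spaces of morphisms or extensions occur.
\item An ultrafilter replaces all stratifications and noetherian inductions on parameter spaces.
\end{enumerate}
The forms in (1) are modelled on the classical K\"ahler form of a blow-up, cf.\ \cite[Lemma 4.4]{Fuj78}; see \cite{Ale15} for $(p,p)$-forms under modifications. Ultrafilters have been used as generic points and for boundedness questions in algebraic geometry, for instance in \cite{Ara08} and \cite{HK16}. The filtration by the ideal of a component of the support goes back to \cite{Gro61}.

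Section \ref{sec:prelim} fixes the degree systems and collects standard facts on general fibres. The volume estimate is proved in Section \ref{sec:metric} and applied to torsion free quotients in Section \ref{sec:quot}. Section \ref{sec:bounded} contains the criterion and its proof, and Section \ref{sec:cor} deduces the properness of the relative Douady space. No result of \cite{Tom16} or \cite{Tom21} is used.

\section{Preliminaries}\label{sec:prelim}

Complex spaces are Hausdorff and second countable. We fix a proper morphism $X\to S$ and write $X_T=X\times_ST$.

\subsection{Degree systems}

A real $(p,p)$-form on a complex space is \emph{positive} (\emph{strictly positive}) if it is $\ge0$ ($>0$) on all complex $p$-planes in the Zariski tangent spaces. Inequalities between forms are meant in this sense. Positivity survives pull-back and multiplication by positive $(1,1)$-forms. A \emph{hermitian form} is a strictly positive $(1,1)$-form. We omit pull-backs of forms from the notation, and $c_1(L)$ denotes the Chern form of some smooth metric on the line bundle $L$.

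\begin{Def}\label{def:deg}
A \emph{relative degree system coming from differential forms} consists of real functions $\deg_0,\dots,\deg_d$ on the coherent sheaves on the fibres of $X/S$, additive in exact sequences, and of smooth real $(p,p)$-forms $\omega_p$ on $X$, $0\le p\le d$, with $\omega_0=1$, such that:
\begin{enumerate}
\item[(D0)] $\omega_p$ is $\ddb$-closed on each fibre and strictly positive on each fibre of dimension at least $p$;
\item[(D1)] if $\dim F\le p$, then $\deg_pF$ is the integral of $\omega_p$ over the $p$-cycle of $F$;
\item[(D2)] $\deg_p$ is continuous in flat families over any complex space over $S$;
\item[(D3)] if $M$ is a compact connected manifold of dimension $p+1\le d$, $f\colon M\to X_s$ is holomorphic and $N$ is coherent of rank $k$ on $M$, then
\[
\sum_j(-1)^j\deg_pR^jf_*N=\int_M\Big(c_1(\det N)+\frac k2c_1(K_M^{-1})\Big)\wedge\omega_p.
\]
\end{enumerate}
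We put $\deg_{-1}=0$.
\end{Def}

This covers all the systems called by this name in \cite[Section 2.3]{Tom21}. There additivity, (D1) and (D2) belong to the definition, and $\deg_p$ arises in one of two ways.

In the first, the homology Todd class is paired with a $2p$-form which is closed on the fibres and has strictly positive $(p,p)$-component on them. We take this component as $\omega_p$; it is $\ddb$-closed on the fibres for reasons of type. (Relative forms, as for weakly K\"ahler morphisms, are lifted to $X$ by a partition of unity.) In the second, one works on an ambient compact manifold and pairs $\mathrm{ch}\cdot\mathrm{Td}$ in Bott--Chern cohomology with a $\ddb$-closed form. In both cases (D3) is one component of the Grothendieck--Riemann--Roch formula, due to Levy \cite{Lev87} in the first case and to Bismut, Shen and Wei \cite[Theorem 1.1]{BSW23} in the second.

Let $\beta$ be a hermitian form on $X$ and let $L\subset S$ be compact. The $p$-planes tangent to the fibres of dimension $\ge p$ over $L$ form a compact set. So there is $c>0$ with
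\begin{equation}\label{eq:unif}
\omega_p\ge c\,\beta^p\quad\text{on these fibres.}
\end{equation}
The same holds after any base change.

\subsection{Classical results}

Besides the theorems of Grauert and Remmert on proper maps, we use the following.

\emph{Generic flatness} \cite{Fri67}. If $Z\to T$ is proper and $T$ is reduced, a coherent sheaf on $Z$ is flat over the complement of a nowhere dense analytic subset of $T$.

\emph{Flattening and desingularization} \cite{Hir75}, \cite{Hir64}, \cite{BiM97}. In the same situation, over a relatively compact open subset of $T$, the strict transform of the sheaf becomes flat after finitely many blow-ups of $T$ with nowhere dense centres. Likewise, a relatively compact open subset of a reduced space becomes smooth after finitely many such blow-ups.

\emph{Cycle spaces} \cite{Bar75}, \cite[Theorem IV.2.7.20]{BM14}. The compact $n$-cycles of a complex space $Z$ form a complex space $C_n(Z)$, and $\{(z,c): z\in|c|\}$ is analytic in $Z\times C_n(Z)$. Fix a hermitian form and a compact subset of $Z$. The cycles of bounded volume supported in that subset form a relatively compact set (Bishop). The volumes of the non-zero ones have a positive lower bound (Lelong).

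\emph{The Poincar\'e--Lelong formula} \cite{Dem12}. Let $Z$ be compact, reduced and irreducible, $D$ an effective Cartier divisor on $Z$, and $\Psi$ a smooth form which is $\ddb$-closed on the regular part of $Z$. Then
\begin{equation}\label{eq:PL}
\int_D\Psi=\int_Zc_1(\cO(D))\wedge\Psi.
\end{equation}

\subsection{Generic bases}

Fix a set $I$ and an ultrafilter on it. A property holds for \emph{almost all} $i$ if it holds on a member of the ultrafilter. Then either a property or its negation holds for almost all $i$, and every family $(t_i)$ of points in a compact space converges. \emph{Assertions involving the index $i$ are always meant for almost all $i$.} Bounds, and the symbol $O(1)$, refer to constants independent of $i$.

A \emph{base} is a complex space $T$ over $S$ with a family of points $t_i$ converging to a point $0\in T$. A \emph{refinement} of $T$ is a base $T'$ with an $S$-morphism $T'\to T$ sending $t'_i$ to $t_i$. Examples are a neighbourhood of $0$, a closed subspace containing the $t_i$, and any $T'$ that is proper and surjective over $T$, with any lifts of the $t_i$. We shrink bases freely.

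If $Z$ is proper over $T$, then $Z_i$ denotes its fibre over $t_i$, and similarly for sheaves, morphisms and subspaces. Sheaves or closed subspaces given on the $Z_i$ \emph{spread out} if, after a refinement of $T$, they are the fibres of one coherent sheaf or closed subspace. If $G$ is coherent on $Z$, quotients $G_i\to F_i$ \emph{spread out} if, after a refinement, they are the fibres of a coherent quotient of $G$.

A base $T$ is \emph{generic} if it is smooth and each nowhere dense analytic subset of a neighbourhood of $0$ misses almost all $t_i$.

\begin{Lem}\label{lem:generic}
Every base has a generic refinement.
\end{Lem}
\begin{proof}
Take a refinement whose dimension at the limit point is minimal. Shrink it, reduce it and desingularize it. A nowhere dense analytic subset containing almost all $t_i$ would now be a refinement of smaller dimension.
\end{proof}

\begin{Lem}\label{lem:fibres}
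Let $T$ be generic, and consider spaces proper over $T$.
\begin{enumerate}
\item Kernels, images, cokernels, $\cHom$ and direct images of given coherent sheaves and morphisms commute with passage to the fibre over $t_i$.
\item If $B\subset Z$ is a nowhere dense analytic subset, so is $B_i\subset Z_i$.
\item If $Z$ is smooth, then $Z\to T$ is a submersion along $Z_i$. If $Z$ is reduced, so is $Z_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
Any finitely many coherent sheaves are flat over a neighbourhood of $t_i$, by generic flatness.

(1) For a morphism, use the flatness of its image and cokernel. Next let $H^j$ stand for $R^jg_*$ or $\cExt^j(A,-)$, and let $z_1,\dots,z_e$ be coordinates on $T$ centred at $t_i$. Given $F$, we may assume that $F$ and $H^0(F),\dots,H^e(F)$ are flat near $t_i$, so that $z_1,\dots,z_e$ is a regular sequence on each of them. The long exact sequence for multiplication by $z_1$ gives $H^j(F/z_1F)=H^j(F)/z_1H^j(F)$ for $j<e$. Repeating with $z_2,\dots,z_e$ gives $H^0(F_i)=H^0(F)_i$.

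(2) By flatness, $\dim_zB_i=\dim_zB-e<\dim_zZ-e=\dim_zZ_i$ for $z\in B_i$, where $e=\dim T$.

(3) The critical values form a nowhere dense analytic set, by the theorems of Remmert and Sard. If $Z$ is reduced and $g\colon\tilde Z\to Z$ is a desingularization, then $\cO_Z\subset g_*\cO_{\tilde Z}$. By (1), $\cO_{Z_i}\subset g_{i*}\cO_{\tilde Z_i}$, and $\tilde Z_i$ is smooth.
\end{proof}

\begin{Lem}\label{lem:deg}
If $T$ is a base and $F$ is coherent on $X_T$, then $\deg_pF_i=O(1)$ for all $p$.
\end{Lem}
\begin{proof}
Take $T$ generic and flatten $F$ by a modification $T'\to T$. This changes the fibres only over a nowhere dense analytic subset, so it does not change $F_i$. The lifts of the $t_i$ converge in $T'$, and (D2) applies.
\end{proof}

\begin{Lem}\label{lem:cycles}
Let $Z$ be proper over a base $T$ and carry a hermitian form. Reduced subspaces $C_i\subset Z_i$ of pure dimension $n$ and bounded volume spread out.
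\end{Lem}
\begin{proof}
The cycles $[C_i]$ converge in $C_n(Z)$, so $T'=T\times C_n(Z)$ with the points $(t_i,[C_i])$ is a refinement. The set $\{(z,c):z\in|c|\}$ is analytic in $Z_{T'}=Z\times C_n(Z)$ and has the sets $C_i$ as fibres. Pull it back to a generic refinement and give it the reduced structure. Its fibres are then reduced by Lemma \ref{lem:fibres}(3).
\end{proof}

\section{Volume computations}\label{sec:metric}

In this section $T$ is a generic base and $Y\subset X_T$ is a reduced subspace whose fibres $Y_i$ are irreducible of dimension $d\ge1$. Let $\pi\colon M\to Y$ be a finite composition of blow-ups with nowhere dense centres, with $M$ smooth. By Lemma \ref{lem:fibres}, $M_i$ is a connected manifold and $\pi_i\colon M_i\to Y_i$ is a modification.

After shrinking $T$ there are an effective divisor $E$ on $M$, a Chern form $\theta=c_1(\cO(-E))$ and a hermitian form $\beta$ on $X_T$ such that
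\[
\gamma:=\theta+\beta
\]
is a hermitian form on $M$. Indeed, for one blow-up the ideal of the exceptional divisor is the relative $\cO(1)$, and a large $\beta$ will do, cf.\ \cite[Lemma 4.4]{Fuj78}. For a composition one takes a positive combination of the total transforms of the exceptional divisors. By Lemma \ref{lem:fibres}(2), $E$ restricts to an effective divisor $E_i$ on $M_i$.

For $\eps>0$ define forms on $M$ by
\[
\Omega_{-1}=0,\qquad \Omega_p=\omega_p+\eps\,\theta\wedge\Omega_{p-1}\quad(0\le p\le d).
\]
They are $\ddb$-closed on $M_i$. By \eqref{eq:PL}, every closed $(d-p,d-p)$-form $\alpha$ on $M_i$ satisfies
\begin{equation}\label{eq:id}
\int_{M_i}\alpha\wedge\Omega_p+\eps\int_{E_i}\alpha\wedge\Omega_{p-1}=\int_{M_i}\alpha\wedge\omega_p.
\end{equation}

\begin{Lem}\label{lem:pos}
For a small $\eps>0$, independent of $i$, we have $\Omega_p\ge\eps^p\gamma^p$ on $M_i$ for $0\le p\le d$. The $\gamma$-volumes of $M_i$ and $E_i$ are bounded.
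\end{Lem}
\begin{proof}
Substituting $\theta=\gamma-\beta$ in $\Omega_p=\sum_j\eps^j\theta^j\wedge\omega_{p-j}$ gives
\[
\Omega_p=\sum_{j=0}^p\eps^j\gamma^j\wedge\Phi_j,\qquad
\Phi_j=\omega_{p-j}+\sum_{l=1}^{p-j}\binom{j+l}{j}(-\eps\beta)^l\wedge\omega_{p-j-l}.
\]
The forms $\Phi_j$ live on $X_T$. By \eqref{eq:unif} they are positive on $X_i$ when $\eps$ is small. Since $\Phi_p=1$, the inequality follows.

Now take $p=d$ and $\alpha=1$ in \eqref{eq:id}. We get
\[
\eps^d\int_{M_i}\gamma^d+\eps^d\int_{E_i}\gamma^{d-1}\le\int_{M_i}\omega_d=\deg_d\cO_{Y_i},
\]
which is bounded by Lemma \ref{lem:deg}.
\end{proof}

Fix such an $\eps$. Let $W$ be a vector bundle of rank $m+1$ on $M$, and let $\rho\colon P=\P(W)\to M$ be its bundle of hyperplanes, so that $\rho_*\cO_P(1)=W$. Choose $\xi=c_1(\cO_P(1))$ strictly positive on the fibres of $\rho$. After shrinking $T$, there is $a>0$ such that $\kappa:=\xi+a\gamma$ is a hermitian form on $P$.

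Let $A_i\subset W_i$ be invertible subsheaves which are subbundles outside analytic sets of codimension at least two. The inclusion gives a section of $\cO_{P_i}(1)\otimes\rho^*A_i^{-1}$, whose zero divisor we call $D_i$. Outside a subset of codimension at least two in $P_i$, this divisor is a bundle of hyperplanes. In particular it is reduced. (It is empty if $m=0$.)

\begin{Prop}\label{prop:vol}
Put $\alpha_i=c_1(A_i^{-1})$. There is $c>0$ such that
\[
c\,\vol_\kappa(D_i)\le\int_{M_i}\alpha_i\wedge\omega_{d-1}+O(1).
\]
\end{Prop}
\begin{proof}
Let $Z$ be either $M_i$ or, if $d\ge2$, an irreducible component of $E_i$. Put $q=\dim Z$. Since $A_i$ is a subbundle at the general point of $Z$, the divisor $D_i$ cuts out an effective divisor $D_Z$ on $\rho^{-1}(Z)$. Forms of degree $>2q$ vanish on $Z$, so on $\rho^{-1}(Z)$ we have
\[
\kappa^m\wedge\Omega_{q-1}=\xi^m\wedge\Omega_{q-1}+ma\,\xi^{m-1}\wedge\gamma\wedge\Omega_{q-1}.
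\]
This form is $\ddb$-closed there, because $\gamma\wedge\Omega_{q-1}$ has top degree on $Z$. It is positive by Lemma \ref{lem:pos}. Apply \eqref{eq:PL} and integrate along the fibres of $\rho$, using $\rho_*(\kappa^m)=1$:
\begin{equation}\label{eq:Z}
0\le\int_{D_Z}\kappa^m\wedge\Omega_{q-1}=\int_Z\alpha_i\wedge\Omega_{q-1}+\int_Z\rho_*(\xi\wedge\kappa^m)\wedge\Omega_{q-1}.
\end{equation}
The last integrand is a smooth form on $M$ which does not depend on $i$. So the last integral is bounded by a constant times $\vol_\gamma(Z)$.

Take \eqref{eq:Z} for $Z=M_i$, and add $\eps$ times \eqref{eq:Z} for the components of $E_i$, counted with their multiplicities. (If $d=1$ there is nothing to add, and $\Omega_{d-2}=0$.) By Lemma \ref{lem:pos} and \eqref{eq:id},
\begin{align*}
\int_{D_i}\kappa^m\wedge\Omega_{d-1}
&\le\int_{M_i}\alpha_i\wedge\Omega_{d-1}+\eps\int_{E_i}\alpha_i\wedge\Omega_{d-2}+O(1)\\
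&=\int_{M_i}\alpha_i\wedge\omega_{d-1}+O(1).
\end{align*}

It remains to see that the left side controls the volume. The kernel of $\gamma$ on a tangent space of $P$ has dimension $m$. Hence $\gamma$ has rank at least $d-1$ on each $(m+d-1)$-plane, and $\kappa^m\wedge\gamma^{d-1}$ is strictly positive on $P$. By compactness and Lemma \ref{lem:pos}, there is $c>0$ with
\[
\kappa^m\wedge\Omega_{d-1}\ge\eps^{d-1}\kappa^m\wedge\gamma^{d-1}\ge c\,\kappa^{m+d-1}\quad\text{on }P_i.\qedhere
\]
\end{proof}

\section{Torsion free quotients and divisors}\label{sec:quot}

\begin{Lem}[Key Lemma]\label{lem:key}
Let $T$ be a base, $G$ a coherent sheaf on $X_T$, and $Y\subset X_T$ a closed subspace whose fibres $Y_i$ are reduced and irreducible of dimension $d\ge0$. Let $G_i\to F_i$ be quotients which are torsion free $\cO_{Y_i}$-modules. Then:
\begin{enumerate}
\item $\deg_{d-1}F_i$ is bounded from below;
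\item if $\deg_{d-1}F_i$ is bounded from above, the quotients spread out.
\end{enumerate}
\end{Lem}
\begin{proof}
\textbf{Step 1. The divisor.} We may take $T$ generic and $Y$ reduced. Flatten $G|_Y$ over $Y$ and desingularize. This gives $\pi\colon M\to Y$ as in Section \ref{sec:metric} such that $V=\pi^*G/\text{torsion}$ is locally free. Let $u\colon G\to\pi_*V$ be the natural map. Choose a nowhere dense analytic set $B\subset Y$ outside which $\pi$ is an isomorphism and $G|_Y$ is locally free. By Lemma \ref{lem:fibres}, $B_i$ and its preimage are nowhere dense in $Y_i$ and $M_i$.

Put $K_i=\Ker(G_i\to F_i)$, and let $N_i\subset V_i$ be the saturation of the image of $\pi_i^*K_i$. The map $G_i\to\pi_{i*}(V_i/N_i)$ factors through $F_i$. The induced map on $F_i$ is an isomorphism outside $B_i$, hence injective since $F_i$ is torsion free. Therefore
\begin{equation}\label{eq:K}
K_i=u_i^{-1}(\pi_{i*}N_i).
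\end{equation}

The ranks of $V_i$ and $N_i$ are bounded, hence independent of $i$. Discard the components of $M$ on which $V$ has a different rank. Let $k$ be the rank of $N_i$, and put $W=\bigwedge^kV$ and $A_i=\det N_i\subset W_i$. As $V_i/N_i$ is torsion free, $N_i$ and $A_i$ are subbundles outside a set of codimension at least two. We obtain reduced divisors $D_i\subset P_i$, where $P=\P(W)$, as in Section \ref{sec:metric}.

\textbf{Step 2. Its volume.} If $d=0$, then $D_i$ is a hyperplane in a fibre of $\rho$ and has bounded volume, and (1) is trivial. Let $d\ge1$. By \eqref{eq:K}, the sheaf $u_i(K_i)$ is contained in $\pi_{i*}N_i$, with equality outside $B_i$, and $u_i(G_i)/u_i(K_i)\cong F_i$. The sheaves $u_i(G_i)$ are the fibres of $u(G)$. So (D1) and Lemma \ref{lem:deg} give
\[
\deg_{d-1}\pi_{i*}N_i\ge\deg_{d-1}u_i(K_i)=-\deg_{d-1}F_i+O(1).
\]
The higher direct images of $N_i$ are supported on the set over which $\pi_i$ has fibres of positive dimension. This set has dimension at most $d-2$. Thus (D3) reads
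\[
\deg_{d-1}\pi_{i*}N_i=-\int_{M_i}\alpha_i\wedge\omega_{d-1}+\frac k2\int_{M_i}c_1(K_{M_i}^{-1})\wedge\omega_{d-1}.
\]
The last integral is $O(1)$, because $K_{M_i}\cong K_M|_{M_i}$ and $M_i$ has bounded volume. Proposition \ref{prop:vol} now yields
\[
0\le c\,\vol_\kappa(D_i)\le\deg_{d-1}F_i+O(1).
\]
This proves (1). Under the hypothesis of (2), it shows that the $D_i$ have bounded volume.

\textbf{Step 3. Recovering the quotient.} By Lemma \ref{lem:cycles}, after a refinement the $D_i$ are the fibres of a subspace $D\subset P$. Take the new base generic, and keep the same letters for the pulled back objects. Define
\[
A=\Ker\big(W\to\rho_*\cO_D(1)\big),\qquad
K=\Ker\Big(G\to\pi_*\cHom\big(A,\textstyle\bigwedge^{k+1}V\big)\Big),
\]
where the second map is induced by $\pi^*G\to V$ and the exterior product. By Lemma \ref{lem:fibres}(1), the fibres of $A$ and $K$ are given by the same formulas over $t_i$.

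The fibre of $A$ is $\rho_{i*}(\cO_{P_i}(1)\otimes\cO(-D_i))=A_i$. The kernel of $V_i\to\cHom(A_i,\bigwedge^{k+1}V_i)$ is $N_i$, since both subsheaves are saturated and they agree wherever $N_i$ is a subbundle. By \eqref{eq:K} the fibre of $K$ is $K_i$. So $G\to G/K$ spreads out the given quotients.
\end{proof}

\section{Bounded sets of sheaves}\label{sec:bounded}

Let $\gF$ be a set of isomorphism classes of coherent sheaves on the fibres of $X/S$. For $L\subset S$, let $\gF_L$ consist of its members on fibres over $L$. We recall the notion of boundedness from \cite[Definition 5.2]{Tom21}.

\begin{Def}
The set $\gF$ is \emph{bounded} if there are at most countably many complex spaces $T_\nu$ over $S$, coherent sheaves on the $X_{T_\nu}$, and compact sets $Q_\nu\subset T_\nu$ with $\coprod Q_\nu\to S$ proper, such that each member of $\gF$ on a fibre $X_s$ is the fibre of one of these sheaves at a point of $\coprod Q_\nu$ over $s$.
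\end{Def}

Call $\gF$ \emph{small} if a single $T_\nu$ suffices. Subsets and finite unions of small sets are small. The set $\gF$ is bounded if and only if $\gF_L$ is small for each compact $L\subset S$. Indeed, only finitely many $Q_\nu$ have points over $L$. Conversely, take a locally finite cover of $S$ by compact sets $L_\nu$, and choose for each $\gF_{L_\nu}$ a compact parameter set lying over $L_\nu$.

\begin{Th}[{\cite[Theorem 5.5]{Tom21}}]\label{th:main}
Let $X\to S$ be a proper morphism of complex spaces with a relative degree system $(\deg_d,\dots,\deg_0)$ coming from differential forms. A set $\gF$ of isomorphism classes of coherent sheaves of dimension at most $d$ on its fibres is bounded if and only if both of the following hold.
\begin{enumerate}
\item The members of $\gF$ are quotients of members of a bounded set.
\item There are continuous functions $\delta_0,\dots,\delta_d$ on $S$ such that $\deg_pF\le\delta_p(s)$ for every $p$, every $s\in S$ and every $F\in\gF$ on $X_s$.
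\end{enumerate}
\end{Th}

We first prove the corresponding statement along an ultrafilter.

\begin{Prop}\label{prop:dev}
Let $T$ be a base and $G$ a coherent sheaf on $X_T$. Let $G_i\to F_i$ be coherent quotients of dimension at most $d$ with $\deg_dF_i$ bounded from above. Then:
\begin{enumerate}
\item $\deg_{d-1}F_i$ is bounded from below;
\item if $\deg_pF_i$ is bounded from above for all $p\le d$, the quotients spread out.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\ell$ be the sum of the multiplicities in the $d$-cycle of $F_i$. By (D1), \eqref{eq:unif} and Lelong's lower bound, $\ell$ is bounded, hence independent of $i$. We prove both assertions, for all $T$ and $G$, by induction on $d$ and then on $\ell$.

If $\ell=0$, then $\dim F_i<d$. So (1) follows from (D1), and (2) is the case $d-1$, or trivial if $d=0$.

Let $\ell>0$, and let $Y_i$ be a reduced $d$-dimensional irreducible component of the support of $F_i$. Its volume is bounded. By Lemma \ref{lem:cycles} we may assume that the $Y_i$ are the fibres of a subspace $Y\subset X_T$. Let $J$ be the ideal sheaf of $Y$, and put
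\[
F'_i=J_iF_i,\qquad F''_i=(F_i/F'_i)/\text{torsion},
\]
the torsion being taken over $\cO_{Y_i}$. By Nakayama's lemma $F''_i$ has positive rank on $Y_i$. The discarded torsion has dimension less than $d$, so
\begin{equation}\label{eq:split}
\deg_{d-1}F_i\ge\deg_{d-1}F'_i+\deg_{d-1}F''_i.
\end{equation}
The sheaf $F'_i$ is a quotient of $(J\otimes G)_i$ and has a smaller $\ell$. Hence the first term on the right is bounded from below by induction. The second is bounded from below by Lemma \ref{lem:key}(1). This proves (1).

Under the hypothesis of (2), the inequality \eqref{eq:split} now bounds $\deg_{d-1}F''_i$ from above. By Lemma \ref{lem:key}(2), after passing to a generic refinement, the maps $G_i\to F''_i$ are the fibres of a quotient $G\to F''$. Let $H$ be its kernel. By Lemma \ref{lem:fibres}(1), $H_i=\Ker(G_i\to F''_i)$, and this contains $K_i=\Ker(G_i\to F_i)$. The quotients $H_i\to H_i/K_i$ have a smaller $\ell$. Their degrees
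\[
\deg_p(H_i/K_i)=\deg_pF_i-\deg_pF''_i
\]
are bounded from above by Lemma \ref{lem:deg}. By induction, after a further generic refinement, they are the fibres of a quotient of $H$. If $K$ is the kernel of that quotient, the cokernel of $K\to H\to G$ has the fibres $G_i/K_i=F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (1) and (2), and let $L\subset S$ be compact. Suppose that $I=\gF_L$ is not small. The complements of the small subsets of $I$ then generate a proper filter. Choose an ultrafilter containing it; no member of this ultrafilter is small.

By (1) there are a space $T$ over $S$, a coherent sheaf $G$ on $X_T$ and a compact set $Q\subset T$ such that the sheaf $F_i$ representing $i\in I$ is a quotient of $G_{t_i}$ for some $t_i\in Q$. The $t_i$ converge, so $T$ is a base. By (2) all degrees of the $F_i$ are bounded from above. By Proposition \ref{prop:dev} the $F_i$ spread out over some refinement $T'$. Almost all $t'_i$ lie in a compact neighbourhood of their limit. Hence some member of the ultrafilter is small, a contradiction. So $\gF$ is bounded.

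Conversely, let $\gF$ be bounded. Then (1) is trivial. Suppose that $\deg_pF_i\to+\infty$ for a sequence $(F_i)_{i\in\N}$ in some $\gF_L$ with $L$ compact. The parameters of the $F_i$ lie in a compact set, so they converge along a non-principal ultrafilter on $\N$. This contradicts Lemma \ref{lem:deg}. The degrees are therefore bounded from above locally on $S$, and a partition of unity gives the functions $\delta_p$.
\end{proof}

\section{A corollary}\label{sec:cor}

Proposition \ref{prop:dev} spreads out the quotient maps and not only the sheaves. The main application of the criterion, \cite[Corollary 6.1]{Tom21}, therefore follows directly. For a coherent sheaf $G$ on $X$, the relative Douady space \cite{Pou69} represents the functor of flat coherent quotients of $G$. Let $\mathcal D$ be its open and closed part parameterizing quotients of dimension at most $d$.

\begin{Cor}
Let $X/S$ be as in Theorem \ref{th:main}, and let $\delta_0,\dots,\delta_d$ be continuous functions on $S$. The subset of $\mathcal D$ defined by $\deg_p\le\delta_p$ for $0\le p\le d$ is closed and proper over $S$.
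\end{Cor}
\begin{proof}
It is closed by (D2). Let $I$ be its part over a compact subset of $S$, and take any ultrafilter on $I$. The images of the points $i$ converge in $S$, which is thus a base. By Proposition \ref{prop:dev} the corresponding quotients spread out over a refinement $T$. As in Lemma \ref{lem:deg}, we may assume that the resulting quotient of $G_T$ is flat over $T$. Its classifying map is continuous and sends $t_i$ to $i$, so the ultrafilter converges. Hence $I$ is compact.
\end{proof}

\begin{Rem}
The construction of the $\Omega_p$ uses all the forms $\omega_0,\dots,\omega_d$, and Theorem \ref{th:main} provides them. We make no claim about the variant \cite[Theorem 5.6]{Tom21}, in which the forms of low degree may be missing.
\end{Rem}

\end{document}
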